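\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}

\title{Testing Cluster Structure of Graphs at Every Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing whether a graph of maximum degree $d$ splits into at most $k$ clusters of inner conductance $\phi$ and small outer conductance. Czumaj, Peng and Sohler separated such graphs from those that are $\eps$-far from clusterable with inner conductance $\phi^*=O_{d,k}(\eps^4\phi^2/\log n)$. Later work reached $\phi^*=\Theta(\mu\eps^2\phi^2/k^2)$ with about $n^{1/2+\mu}\poly(k)$ queries.

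We give a tester with $\phi^*=c_d\,\mu\phi^2$ and running time $\widetilde O(n^{1/2+\mu})\,\eps^{-O(1)}$. Its gap depends on neither $\eps$ nor $k$, and its running time does not depend on $k$. We also show that the range $\phi^*\le c_d\,\eps$, where the earlier results lie, can be tested in time $O(\eps^{-3})$. When the outer conductance is unrestricted, our tester loses a further factor $\log(2k)\cdot\min\{k,\log(2/\eps)\}$ in $\phi^*$. We prove that, for small $\mu$, every tester must then lose a factor $\Omega((\log k)^{1/4})$.
\end{abstract}

\section{Introduction}

A basic question about a large network is whether it is made of a few well-connected communities. When the network is too large to read, one hopes to answer this question by inspecting a small part of it.

We work in the \emph{bounded degree model} of property testing \cite{GR02}. The input is a simple graph $G=(V,E)$ with $n$ vertices and maximum degree at most a constant $d\ge3$. A query returns the $i$th neighbor of a given vertex, if there is one. The graph is \emph{$\eps$-far} from a property if more than $\eps dn$ edge insertions and deletions are needed to reach a graph of maximum degree at most $d$ with the property. All acceptance and rejection guarantees below hold with probability at least $\frac23$.

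Clusters are measured by conductance. Let $e(S,T)$ count the edges between disjoint sets $S$ and $T$, and let $\partial S$ be the set of edges leaving $S$. The \emph{outer conductance} of a nonempty set $S$ is $\phi_G(S)=|\partial S|/(d|S|)$. The conductance $\phi(G)$ is the minimum of $\phi_G(S)$ over $|S|\le|V|/2$, and is $1/d$ for a single vertex. The \emph{inner conductance} of $S$ is $\phi(G[S])$. Czumaj, Peng and Sohler \cite{CPS15} gave the first sublinear tester for cluster structure in these terms. They asked whether its conductance gap can be narrowed, and whether $\eps$ can be removed from the conductance bounds in its analysis. We answer both questions positively.

\subsection{Our results}

\begin{definition}[\cite{OT14,CPS15}]
A graph is \emph{$(k,\phi,\psi)$-clusterable} if its vertices can be partitioned into at most $k$ sets, each of inner conductance at least $\phi$ and outer conductance at most $\psi$.
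\end{definition}

Thus $\psi=0$ describes a disjoint union of expanders, and $\psi=1$ leaves the outer conductance unrestricted. The main theorem of \cite{CPS15} accepts $(k,\phi,c_{d,k}\eps^4\phi^2)$-clusterable graphs, where $c_{d,k}\le k^{-5}$. It rejects graphs that are $\eps$-far from the same property with $\phi$ replaced by $\phi^*=c'_{d,k}\eps^4\phi^2/\log n$. Its running time is $\sqrt n\,\phi^{-2}(k\log n/\eps)^{O(1)}$. Our main result is the following. Logarithms are to base $2$, and $c_d>0$ depends only on $d$.

\begin{theorem}\label{thm:main}
For all $k\ge1$ and $\eps,\phi,\mu\in(0,1]$, there is an algorithm that accepts every $(k,\phi,\eps^3/k)$-clusterable graph and rejects every graph that is $\eps$-far from $(k,c_d\,\mu\phi^2,0)$-clusterable. Its running time is $\widetilde O(n^{1/2+\mu})\cdot\eps^{-O(1)}$, with constants that depend only on $d$.
\end{theorem}

For $\mu=1/\log n$ the time is $\widetilde O(\sqrt n)\,\eps^{-O(1)}$ and $\phi^*=c_d\phi^2/\log n$. For constant $\mu$ the logarithm leaves the gap as well.

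One would like the same gap with no hypothesis on the outer conductance. The next two theorems show that this holds up to logarithmic factors, and that it is false without them.

\begin{theorem}\label{thm:general}
Let $\Lambda=\log(2k)\cdot\min\{k,\log(2/\eps)\}$. Within the running time of Theorem~\ref{thm:main}, one can accept every $(k,\phi,1)$-clusterable graph and reject every graph that is $\eps$-far from $(k,c_d\,\mu\phi^2/\Lambda,1)$-clusterable.
\end{theorem}

\begin{theorem}\label{thm:lower}
There are absolute constants $d_0,\phi_0,c_0,C_0,k_0>0$ with the following property. Fix $k\ge k_0$, let $m=\lfloor\log k\rfloor$, and let $n$ range over multiples of $4^m$. For degree bound $d_0$, distinguishing $(k,\phi_0,1)$-clusterable graphs from graphs that are $\frac1m$-far from $(k,C_0m^{-1/4},1)$-clusterable requires $\Omega_k(n^{1/2+c_0})$ queries.
\end{theorem}

Hence, for fixed $\mu<c_0$, the factor $\Lambda$ cannot be replaced by $o((\log k)^{1/4})$, even if the running time may depend arbitrarily on $k$ and $\eps$. For the parameters of Theorem~\ref{thm:lower}, the best possible factor is $(\log k)^{\Theta(1)}$.

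Our last result explains why it matters to remove $\eps$ from the gap.

\begin{theorem}\label{thm:easy}
There are a constant $a_d>0$ and an algorithm with running time $O_d(\eps^{-3})$ that accepts every graph with at most $k$ connected components and rejects every graph that is $\eps$-far from $(k,a_d\,\eps,0)$-clusterable.
\end{theorem}

\subsection{Comparison with earlier testers and the size of the gap}

For $k=1$, Kale and Seshadhri \cite{KS11} and Nachmias and Shapira \cite{NS10} obtained $\phi^*=\Omega(\mu\phi^2)$ in time about $n^{1/2+\mu}$. For larger $k$, the best previous bounds are due to Chiplunkar et al.\ \cite{CKKMP18}, who do not restrict the outer conductance. With $n^{1/2+\mu}\poly(k,1/\eps,1/\phi,\log n)$ queries they reach $\phi^*=\Theta(\mu\eps^2\phi^2/k^2)$. They reach $\Theta(\mu\eps^2\phi^2/\log(k/\eps))$ if only graphs far from having $2k$ clusters must be rejected. Silwal and Tidor \cite{ST18} obtained $\phi^*=\Theta(\mu\eps^2\phi^2)$ for $k=2$.

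All these bounds for $k\ge2$, like that of \cite{CPS15}, have $\phi^*=O(\eps^2)$. Up to the values of the constants, Theorem~\ref{thm:easy} therefore solves these testing problems in time independent of $n$. In particular, the $\Omega(\sqrt n)$ lower bound of \cite{GR02} does not apply in their range. This remark does not concern the problem of detecting $k+1$ large sparse sets, which is also solved in \cite{CKKMP18}.

The problem becomes hard once $\eps$ is a small multiple of $\phi^*$. By \cite[Theorem~5]{CKKMP18}, for a small constant $\psi$, it takes $n^{1/2+\Omega(\psi)}$ queries to distinguish regular expanders from regular graphs having a bisection of conductance at most $\psi$. Take $k$ disjoint copies of such an input. In the second case, after at most $\frac\psi2dn$ edits, the $2k$ halves have average outer conductance at most $2\psi$. So more than $k$ of them have outer conductance below $5\psi$. A $(k,5\psi,1)$-clusterable graph has no such $k+1$ disjoint sets, since one of them would contain at most half of every cluster. Thus $(n/k)^{1/2+\Omega(\phi^*)}$ queries are needed when $\eps\le\phi^*/10$. For fixed $k$ and $\phi$, the excess exponent in Theorem~\ref{thm:main} and the range of Theorem~\ref{thm:easy} are therefore optimal up to constant factors.

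\subsection{Our techniques}

We apply a polynomial to the random walk matrix so that it keeps the small Laplacian eigenvalues and suppresses the large ones. The tester estimates two averages of entries of the resulting matrix $F$. The first is a truncated trace, which bounds the number of disjoint large sparse sets. It is needed only to relative accuracy $\eps^2$, because a few surplus clusters can be edited away. This is why $k$ is absent from the running time. The second is the energy of the normalized embedding defined by $F$. By testing $F$ against the tensor square of this embedding, we show that small energy forces the embedding to consist of tight, well separated classes.

For Theorem~\ref{thm:general} we extract expanding cores by a halving argument, and attach the other vertices along a confluent flow. For Theorem~\ref{thm:lower} we hide sparse cuts inside the clusters, where the edges between clusters mask them from the algorithm.

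\subsection{Other related work}

Dinur and Goldreich \cite{DG25} studied testing whether every connected component is an expander. Melissaris \cite{Mel26} solved that problem with about $n^{1/2+\mu}$ queries and gap $\Omega(\mu\phi^2)$, using return probabilities. This is the result closest to Theorem~\ref{thm:main}. It allows no edges between clusters and does not bound their number. Peng and Shen \cite{PS26} test for a single large induced expander.

Several of our tools come from earlier work. Mixtures of walks of different lengths are used for clustering oracles in \cite{KKW26}, and normalized spectral embeddings in \cite{LOT12}. Trimming a near-expander is standard \cite{SW19}. The scheme of cores and attached vertices follows Oveis Gharan and Trevisan \cite{OT14}, who lose a factor polynomial in $k$. The flow rounding procedure is that of Chen et al.\ \cite{CKLRSV07}, with a modified potential. Repair by subdividing edges appears in \cite{PS26}. Cutting a connected graph into small subtrees, to be joined by new edges, appears in \cite{KRS15}. Our lower bound builds on the noisy parity instances of \cite{CKKMP18}, which \cite{PS26} extended to vector labels.

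\subsection{Organization of the paper}

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:alg} describes the tester. Section~\ref{sec:analysis} derives the upper bounds from five lemmas, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Let $L$ be the symmetric matrix with $\ip u{Lu}=\frac1d\sum_{xy\in E}(u(x)-u(y))^2$. Its eigenvalues are $0=\lambda_1\le\dots\le\lambda_n\le2$. The matrix $W=I-L/2$ describes the lazy walk, which follows each incident edge with probability $\frac1{2d}$. We write $\one_S$ for the indicator vector of $S$ and $\norm\cdot$ for the Euclidean norm. Cheeger's inequality states that $\phi(G)^2/2\le\lambda_2\le2\phi(G)$.

\begin{fact}\label{fact:spec}
(a) If disjoint sets $S_i$ have outer conductance at most $\psi$, then $\ip u{Lu}\le2\psi\norm u^2$ for all $u$ in the span of the vectors $\one_{S_i}$.

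(b) If $G$ has a partition into $h$ sets of inner conductance at least $\phi$ and outer conductance at most $\psi$, then $\lambda_i\le2\psi$ for $i\le h$ and $\lambda_i\ge\phi^2/2$ for $i>h$.
\end{fact}

\begin{proof}
Part (a) follows from $(a-b)^2\le2a^2+2b^2$, and gives the first half of (b). Deleting the edges between the sets does not increase any eigenvalue. Cheeger's inequality in each set then gives the second half.
\end{proof}

As in \cite{CPS15}, we use the existence of an absolute constant $h_0>0$ and, on any number of vertices, a graph of maximum degree at most $3$ in which every cut $(S,\bar S)$ has at least $h_0\min\{|S|,|\bar S|\}$ edges. We call it a \emph{standard expander}.

\section{The algorithm}\label{sec:alg}

Set $\rho=\mu\phi^2/(10^4d)$, and let $\kappa>0$ be a sufficiently small constant depending on $d$. We choose $c_d\le a_d\kappa/(10^4d)$. If $\eps>\kappa\rho$, then $c_d\mu\phi^2\le a_d\eps$, so Theorems~\ref{thm:main} and~\ref{thm:general} follow from Theorem~\ref{thm:easy}. In proving those two theorems we therefore assume
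\begin{equation}\label{eq:regime}
\eps\le\kappa\rho .
\end{equation}

Let $\eta=\eps^7$ and $J=\lceil\frac\mu{100}\log n+\log\frac1\eta\rceil$, and let $t$ be an even integer in $[\frac1{16\rho},\frac1{8\rho}]$. Define
\[
f(\lambda)=\Pr[\mathrm{Bin}(2J,y)\ge J]\quad\text{with } y=(1-\lambda/2)^t,\qquad F=f(L).
\]
Put $\Phi(x)=F^{1/2}\one_x$ and $w(x)=F(x,x)=\norm{\Phi(x)}^2$. Since $f(0)=1$, we have $w(x)\ge1/n$. Let $v_x=\Phi(x)/\norm{\Phi(x)}$. The \emph{truncated trace} and the \emph{energy} of $G$ are
\[
\TT=\sum_{x\in V}\min\Big\{w(x),\frac k{\eps^4n}\Big\},\qquad
\EE=\frac1{dn}\sum_{xy\in E}\norm{v_x-v_y}^2 .
\]

\begin{center}
\begin{tabular}{|p{0.9\textwidth}|}
\hline
\textbf{Trace-Test}$(G,k,\eps,\phi,\mu)$\\
\hline
\begin{enumerate}
\item Estimate $\TT$ to within $\eps^2k/4$. Reject if the estimate exceeds $(1+\eps^2/2)k$.
\item (Only for Theorem~\ref{thm:main}.) Estimate $\EE$ to within $\eps^3$. Reject if the estimate exceeds $4\eps^3$.
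\item Accept.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

\subsection{Implementation of the estimates}

\begin{lemma}\label{lem:filter}
On $[0,2]$ we have $y^J\le f(\lambda)\le1$, and $f(\lambda)=\sum_{j=J}^{2J}b_jy^j$ with $\sum_j|b_j|\le9^J$. Moreover, $f(\lambda)\ge1-\eta$ for $\lambda\le\rho$, and $f(\lambda)\le\eta/n$ for $\lambda\ge\phi^2/2$. In particular,
\begin{equation}\label{eq:pass}
I-F\preceq\eta I+L/\rho .
\end{equation}
\end{lemma}

\begin{proof}
The first $J$ trials all succeed with probability $y^J$. Expanding $\sum_{i\ge J}\binom{2J}iy^i(1-y)^{2J-i}$ gives the claim on the coefficients. If $\lambda\le\rho$, then $1-y\le t\rho/2\le\frac1{16}$, so $1-f(\lambda)\le4^J(1-y)^J\le\eta$. If $\lambda\ge\phi^2/2$, then $y\le e^{-\phi^2/(64\rho)}\le2^{-102/\mu}$, so $f(\lambda)\le(4y)^J\le2^{-100J/\mu}\le\eta/n$.
\end{proof}

\begin{lemma}\label{lem:est}
With probability at least $\frac23$, both estimates of \textbf{Trace-Test} can be obtained in time $\widetilde O(n^{1/2+\mu})\,\eps^{-O(1)}$.
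\end{lemma}

\begin{proof}
Fix $x,x'\in V$ and $J\le j\le2J$. Then $W^{jt}(x,x')=\ip pq$, where $p$ and $q$ are the endpoint distributions of walks of length $jt/2$ from $x$ and $x'$. Draw $r$ independent samples from each. As in \cite{GR00}, the fraction of the $r^2$ pairs that collide has mean $\ip pq$. Its variance is at most
\[
\frac{\ip pq}{r^2}+\frac1r\sum_z\big(p(z)^2q(z)+p(z)q(z)^2\big)
\le\norm p^2\norm q^2\Big(\frac n{r^2}+\frac{2\sqrt n}r\Big),
\]
because $\norm p,\norm q\ge n^{-1/2}$. Since $y^j\le y^J\le f$, we have $\norm p^2\le w(x)$ and $\norm q^2\le w(x')$. Take $r=O(\sqrt n\,81^J/\eta^2)$, take medians of independent repetitions, and combine the results with the coefficients $b_j$. This estimates $F(x,x')$ to within $\eta\sqrt{w(x)w(x')}$. Hence we obtain $w(x)$ with relative error $\eta$, and $\ip{v_x}{v_{x'}}$ with additive error $O(\eta)$.

The quantity $\TT/k$ is the mean of $\min\{nw(x)/k,\eps^{-4}\}$ over a uniform $x$. The quantity $\EE$ is the mean over a uniform $(x,i)\in V\times[d]$ of $1-\ip{v_x}{v_{x'}}$, where $x'$ is the $i$th neighbor of $x$ and a missing neighbor contributes $0$. So $O(\eps^{-12})$ samples suffice for both, and $O(\log(J/\eps))$ repetitions suffice in each median. Finally, $81^J\le n^{\mu/10}\eps^{-O(1)}$, and by \eqref{eq:regime} every walk has length at most $J/\eps$.
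\end{proof}

\section{Analysis of Trace-Test}\label{sec:analysis}

\subsection{Key properties}

Call a nonempty set \emph{sparse} if its outer conductance is at most $\rho/20$. Call it \emph{large} if it has at least $s=\eps^2n/k$ vertices, and \emph{small} otherwise. The truncated trace limits the number of sparse sets.

\begin{lemma}\label{lem:count}
Suppose $\TT\le(1+\eps^2)k$. In any family of disjoint sparse sets, at most $(1+2\eps^2)k$ members are large, and the small members contain at most $5\eps^2n$ vertices in total.
\end{lemma}

Small energy yields a decomposition into expanders. The hidden constants in the next lemma are absolute.

\begin{lemma}\label{lem:energy}
Suppose $\EE\le5\eps^3$. There are disjoint sparse sets $C_i$, with $O(\kappa\eps)dn$ edges between them, and subsets $C_i'\subseteq C_i$ of inner conductance at least $\rho/10$ that cover all but $O(\kappa\eps)n$ vertices.
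\end{lemma}

Without the energy bound, a weaker decomposition still exists.

\begin{lemma}\label{lem:partition}
Suppose the conclusion of Lemma~\ref{lem:count} holds. Then there are at most $k$ disjoint sets of inner conductance $\Omega_d(\rho/\Lambda)$ that cover all but $O_d(\eps^2\log(1/\eps))n$ vertices.
\end{lemma}

The last two lemmas concern editing graphs, and do not use \eqref{eq:regime}.

\begin{lemma}\label{lem:repair}
Let $P_1,\dots,P_h$, with $h\ge1$, be disjoint sets of inner conductance at least $\theta$, where $0<\theta\le1/d$. Let $B$ be the set of remaining vertices. At most $7d^2|B|$ edits make $G$ $(h,\Omega(\theta),1)$-clusterable, in such a way that every edge between clusters is an edge of $G$ between two different sets $P_i$.
\end{lemma}

\begin{lemma}\label{lem:connected}
For some $a_d>0$, every graph with at most $k+\eps n/10$ components can be made $(k,a_d\eps,0)$-clusterable by at most $\eps n$ edits.
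\end{lemma}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:general} and \ref{thm:easy}}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
We use the estimator of \cite{CRT05}. The number of components is $\sum_x1/n_x$, where $n_x$ is the size of the component of $x$. Sampling $O(\eps^{-2})$ vertices, and stopping each search after $O(1/\eps)$ vertices, estimates this sum to within $\eps n/20$. Accept if the estimate is at most $k+\eps n/20$. By Lemma~\ref{lem:connected}, a graph that is $\eps$-far from $(k,a_d\eps,0)$-clusterable has more than $k+\eps n/10$ components, so it is rejected.
\end{proof}

For the other two theorems, Lemma~\ref{lem:est} gives the running time. We condition on both estimates being accurate.

\subsubsection{Completeness}

Let $G$ be $(k,\phi,\psi)$-clusterable. Fact~\ref{fact:spec} and Lemma~\ref{lem:filter} give $\TT\le\tr F\le k+\eta$, so Step~1 does not reject. Next,
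\[
\norm{\Phi(x)-\Phi(y)}^2\ge\norm{\Phi(x)}\,\norm{\Phi(y)}\,\norm{v_x-v_y}^2\ge\tfrac1n\norm{v_x-v_y}^2 .
\]
Summing over the edges gives $\EE\le\tr(LF)\le2k\psi+2\eta$. If $\psi\le\eps^3/k$, this is at most $3\eps^3$, so Step~2 does not reject either.

\subsubsection{Soundness}

Suppose $G$ passes Step~1. Then $\TT\le(1+\eps^2)k$. By Lemmas~\ref{lem:count}, \ref{lem:partition} and~\ref{lem:repair}, $O_d(\eps^2\log(1/\eps))n$ edits make $G$ $(k,\Omega_d(\rho/\Lambda),1)$-clusterable. For small $\kappa$ this is at most $\eps dn$ edits, which proves Theorem~\ref{thm:general}.

Suppose $G$ also passes Step~2, so that $\EE\le5\eps^3$. Apply Lemma~\ref{lem:energy} and keep only the $k$ largest sets $C_i$, or all of them if there are fewer. By Lemma~\ref{lem:count}, the discarded small sets contain at most $5\eps^2n$ vertices and the discarded large sets at most $2\eps^2n$. The remaining sets $C_i'$ thus cover all but $O(\kappa\eps)n$ vertices. Apply Lemma~\ref{lem:repair} to them and delete all edges between clusters. This makes $G$ $(k,\Omega(\rho),0)$-clusterable with $O(\kappa\eps)d^2n\le\eps dn$ edits, which proves Theorem~\ref{thm:main}. \qed

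\section{Proofs of central properties (Lemmas \ref{lem:count} -- \ref{lem:connected})}\label{sec:proofs}

\subsection{Counting sparse sets: Proof of Lemma \ref{lem:count}}

Take $K$ disjoint large sparse sets, and let $U$ be the span of their indicator vectors. Let $\tau=\lceil(10/\rho)\ln(1/\eps)\rceil$. For a unit vector $u\in U$, Fact~\ref{fact:spec}(a) and Jensen's inequality give
\[
\norm{W^\tau u}\ge\ip u{W^\tau u}\ge(1-\rho/20)^\tau\ge\eps .
\]
So the space $Y=W^\tau U$ has dimension $K$, and each unit vector $g\in Y$ equals $W^\tau u$ for some $u\in U$ with $\norm u\le1/\eps$.

Let $P$ be the orthogonal projection onto $Y$. Since $W$ is stochastic, $\norm g_\infty\le\norm u_\infty\le1/(\eps\sqrt s)$. Hence $P(x,x)=\max_gg(x)^2\le k/(\eps^4n)$. Also, $(I-F)W^\tau$ has operator norm at most $\max\{\eta,e^{-\rho\tau/2}\}\le\eps^5$, so $\norm{(I-F)g}\le\eps^4$. Therefore the numbers $r_x=\norm{P(I-F)\one_x}$ satisfy $\sum_xr_x^2\le\eps^8K$.

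Since $F\succeq F^2$, we have $\sqrt{w(x)}\ge\norm{PF\one_x}\ge\sqrt{P(x,x)}-r_x$. Consequently
\[
\min\Big\{w(x),\frac k{\eps^4n}\Big\}\ge P(x,x)-2r_x\sqrt{P(x,x)} .
\]
Summing over $x$ and using Cauchy--Schwarz gives $\TT\ge(1-2\eps^4)K$. Thus $K\le(1+2\eps^2)k$.

A disjoint union of sparse sets is sparse. So the small members of a family can be grouped into sparse sets with sizes in $[s,2s)$, leaving fewer than $s$ vertices over. There are at most $2k$ groups, so the small members contain at most $(4k+1)s\le5\eps^2n$ vertices. \qed

\subsection{From small energy to expanders: Proof of Lemma \ref{lem:energy}}

Let $M(x,y)=\ip{v_x}{v_y}^2$. This is the Gram matrix of the unit vectors $v_x\otimes v_x$, so $M\succeq0$ and $\tr M=n$. Moreover,
\[
\tr(ML)=\frac1d\sum_{xy\in E}(2-2M(x,y))\le2n\EE .
\]
By \eqref{eq:pass}, $\tr(MF)\ge(1-\alpha)n$, where $\alpha=11\eps^3/\rho$. By \eqref{eq:regime}, $\alpha\le\alpha/\rho=O(\kappa\eps)$.

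For each $x$ define a measure on $V$ by $\nu_x(y)=M(x,y)w(y)=F(x,y)^2/w(x)$. Since $F^2\preceq F$, we have $\nu_x(V)\le1$. Substituting $F(x,y)=\frac12(w(x)+w(y)-\norm{\Phi(x)-\Phi(y)}^2)$ into $\tr(MF)$ gives
\begin{equation}\label{eq:tensor}
\sum_x(1-\nu_x(V))+\frac12\sum_{x,y}M(x,y)\norm{\Phi(x)-\Phi(y)}^2\le\alpha n .
\end{equation}
Let $N(x)=\{y:\norm{\Phi(x)-\Phi(y)}\le\frac1{100}\norm{\Phi(y)}\}$. For $y\notin N(x)$, the $(x,y)$ term of the second sum is at least $10^{-4}\nu_x(y)$. So \eqref{eq:tensor} implies $\sum_x(1-\nu_x(N(x)))=O(\alpha)n$. Call $x$ \emph{central} if $\nu_x(N(x))\ge\frac34$. All but $O(\alpha)n$ vertices are central.

\begin{claim}\label{cl:gap}
If $x,x'$ are central and $\norm{v_x-v_{x'}}\le\frac12$, then $\norm{v_x-v_{x'}}\le\frac1{25}$ and $\norm{\Phi(x)-\Phi(x')}\le\frac1{40}\norm{\Phi(x)}$.
\end{claim}

\begin{proof}
Every $y\in N(x')$ has $\norm{v_y-v_{x'}}\le\frac1{50}$. Hence $M(x,y)\ge\frac12$ and $\nu_x(y)\ge\frac12w(y)\ge\frac12\nu_{x'}(y)$. If $N(x)$ and $N(x')$ were disjoint, we would get $\nu_x(V)\ge\frac34+\frac38>1$. So they share a vertex $y$. Both bounds follow from the triangle inequality through $y$, using $\norm{\Phi(y)}\le\frac{100}{99}\norm{\Phi(x)}$.
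\end{proof}

By the claim, $\norm{v_x-v_{x'}}\le\frac12$ is an equivalence relation on the central vertices. At most $4\EE dn$ edges join different classes, and $O(\alpha)dn$ edges meet a vertex that is not central. So the classes $C$ satisfy $\sum_C|\partial C|=O(\alpha)dn$. Let the sets $C_i$ be the classes of outer conductance at most $\rho/50$. The other classes contain $O(\alpha/\rho)n$ vertices.

Fix $C=C_i$ and $x\in C$. By Claim~\ref{cl:gap}, every $y\in C$ has $\nu_x(y)=\ip{v_x}{\Phi(y)}^2\ge w(x)/2$. Thus $|C|w(x)\le2$. Let $S\subseteq C$ with $p=|S|/|C|\le0.6$, and put $u=\one_S-p\one_C$. The entries of $u$ sum to zero, $\norm u^2=(1-p)|S|$, and $\norm u_1=2\norm u^2$. Therefore
\[
\ip u{Fu}=\Big\lVert\sum_{y\in C}u(y)(\Phi(y)-\Phi(x))\Big\rVert^2\le\frac{4\norm u^4w(x)}{1600}\le\frac{\norm u^2}{200}.
\]
By \eqref{eq:pass}, $\ip u{Lu}\ge0.9\rho\norm u^2\ge0.36\rho|S|$. On the other hand, $d\ip u{Lu}\le|\partial S|+p^2|\partial C|\le|\partial S|+\rho d|S|/50$. Hence
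\begin{equation}\label{eq:near}
|\partial S|\ge0.3\rho d|S|\qquad\text{for all }S\subseteq C\text{ with }|S|\le0.6|C| .
\end{equation}

We now trim $C$. Start with $C'=C$. While there is $S\subseteq C'$ with $|S|\le|C'|/2$ and $e(S,C'\setminus S)<0.1\rho d|S|$, remove $S$ from $C'$. The removed set $X=C\setminus C'$ always satisfies $|\partial X|\le0.1\rho d|X|+|\partial C|$. If $|X|\le0.1|C|$ before a step, then $|X|\le0.55|C|$ after it, and \eqref{eq:near} gives
\[
|X|\le\frac{5|\partial C|}{\rho d}\le0.1|C| .
\]
By induction this bound holds when the process stops. At that point $C'$ has inner conductance at least $\rho/10$. Over all classes we have removed $O(\alpha/\rho)n$ vertices. \qed

\subsection{Partitioning into expanders: Proof of Lemma \ref{lem:partition}}

Let $\sigma=\rho/40$, so that a set is sparse when its outer conductance is at most $2\sigma$. Let $B_0$ be the union of a maximal family of disjoint small sparse sets. Then $|B_0|\le5\eps^2n$ and $|\partial B_0|\le2\sigma d|B_0|$, and every sparse set disjoint from $B_0$ is large. For $U\subseteq V\setminus B_0$, let $\chi(U)\le2k$ be the maximum number of disjoint sparse subsets of $U$. Put $\ell=\lceil\log(2k)\rceil+1$.

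A sparse set $B$ is a \emph{core} if, in every partition of $B$ into two nonempty parts, some part $X$ satisfies
\begin{equation}\label{eq:core}
\sigma d|X|\le|\partial X|\le4\ell\cdot e(X,B\setminus X).
\end{equation}

\begin{claim}\label{cl:core}
Every nonempty $U\subseteq V\setminus B_0$ with $\phi_G(U)\le\sigma$ contains a core.
\end{claim}

\begin{proof}
For $0\le j\le\ell$ let $\theta_j=\sigma(1+j/\ell)$. Call a nonempty $B\subseteq U$ \emph{$j$-good} if $\phi_G(B)\le\theta_j$ and $\chi(B)\le2k/2^j$. Such a set is sparse, so it has $\chi(B)\ge1$. Hence no set is $\ell$-good, while $U$ is $0$-good. Take the largest $j$ for which a $j$-good set exists, and let $B$ be a minimal one.

Partition $B$ into nonempty sets $X$ and $Y$. Since $\chi(X)+\chi(Y)\le\chi(B)$, we may assume $\chi(X)\le\chi(B)/2$. Then $\phi_G(X)>\theta_{j+1}\ge\sigma$ by the choice of $j$, and $\phi_G(Y)>\theta_j$ by the minimality of $B$. So
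\[
2e(X,Y)=|\partial X|+|\partial Y|-|\partial B|\ge|\partial X|-\theta_jd|X|\ge\Big(1-\frac{\theta_j}{\theta_{j+1}}\Big)|\partial X|\ge\frac{|\partial X|}{2\ell}.\qedhere
\]
\end{proof}

Let $B_1,\dots,B_h$ be a maximal family of disjoint cores in $V\setminus B_0$, and let $R=V\setminus\bigcup_{i=0}^hB_i$. Then $h\le(1+2\eps^2)k$. By Claim~\ref{cl:core}, $|\partial Y|\ge\sigma d|Y|$ for every $Y\subseteq R$.

\begin{claim}\label{cl:attach}
For some $1\le\Lambda'=O_d(\min\{k,\log(1/\eps)\})$, there are disjoint sets $R_0,\dots,R_h\subseteq R$, covering all but $\eps^2n$ vertices of $R$, such that the sets $P_i=B_i\cup R_i$ satisfy
\begin{equation}\label{eq:attach}
e(Y,P_i\setminus Y)\ge\sigma d|Y|/\Lambda'\qquad\text{for all }Y\subseteq R_i .
\end{equation}
\end{claim}

\begin{proof}
We give two constructions and use the better one. In the first, distribute all of $R$ so as to minimize the number of edges between different sets $P_i$. Moving $Y\subseteq R_i$ to $P_j$ cannot decrease this number, so $e(Y,P_i\setminus Y)\ge e(Y,P_j)$ for all $j\ne i$. This gives \eqref{eq:attach} with $\Lambda'=h+1$.

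The second construction follows \cite{CKLRSV07}. Put $A=1/\sigma\le1/\eps$, and call the vertices outside $R$ \emph{sinks}. By the max-flow min-cut theorem, every vertex of $R$ can send one unit of flow to the sinks, with at most $A/d$ units on each edge in total. Take such a flow that is acyclic and has no arc leaving a sink. Only arcs with positive flow are kept. Every vertex of $R$ has outflow at most $A$. Sinks will absorb vertices of $R$. The \emph{load} $b_a$ of a sink $a$ is its inflow plus the number of vertices it has absorbed. Initially $b_a\le A$.

Form an auxiliary digraph by adding the reverse of every arc that enters a sink. While a non-sink remains, apply the first possible operation below.
\begin{enumerate}
\item If all the flow leaving a non-sink $v$ enters one sink, contract $v$ into that sink and merge parallel arcs.
\item If the auxiliary digraph has a simple cycle of length at least $3$, lower the flow on its forward arcs, and raise it equally on the arcs that it uses in reverse, until an arc vanishes.
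\item Otherwise, choose a sink $a$ with a single in-neighbor $v$, and another sink $a'$ that receives flow from $v$. Let $g$ and $g'$ be the flows on $va$ and $va'$. If $b_a+g'\le b_{a'}$, move the flow $g'$ to $va$. If not, move the flow $g$ to $va'$.
\end{enumerate}
To see that the choice in operation 3 exists, take a strongly connected component of the auxiliary digraph that is reachable from a non-sink and has no outgoing arc. It has at least two nodes. Since operation 2 fails, it is a tree whose edges join sinks to non-sinks in both directions. Since operation 1 fails, its non-sinks have degree at least $2$. So any leaf can serve as $a$.

Each operation preserves flow conservation, does not increase any outflow, and reduces the number of arcs. The process therefore ends with $R$ partitioned into sets $T_a$, where $|T_a|=b_a$ and $T_a\cup\{a\}$ is connected in $G$.

Let $\beta=\frac43$ and $\Psi=\sum_a\omega_a\beta^{b_a/A}$, where $\omega_a=2$ if $a$ has an incoming arc and $\omega_a=1$ otherwise. No $\omega_a$ ever increases, and operations 1 and 2 preserve the loads. The first case of operation 3 does not increase $\Psi$, by convexity. In the second case $a$ loses its last incoming arc, so its term drops by at least $\beta^{b_a/A}$. Since $b_{a'}<b_a+A$ and $g\le A$, the term of $a'$ grows by at most $2\beta(\beta-1)\beta^{b_a/A}=\frac89\beta^{b_a/A}$. Hence $\Psi\le3n$ throughout.

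It follows that the sets with $|T_a|>rA$ contain at most $3nA\max_{x\ge r}x\beta^{-x}$ vertices. This is at most $\eps^2n$ for some $r=O(\log(1/\eps))$. Let $R_i$ be the union of the other sets $T_a$ with $a\in B_i$. A set $Y\subseteq R_i$ meets at least $|Y|/(rA)$ of them. Each of these contributes an edge from $Y$ to $(T_a\cup\{a\})\setminus Y$. This gives \eqref{eq:attach} with $\Lambda'=dr$.
\end{proof}

Fix $i\ge1$ and a cut of $G[P_i]$ with $c$ edges. One side $S$ of the cut has the property that $X=S\cap B_i$ is empty or satisfies \eqref{eq:core}. In both cases $\sigma d|X|\le|\partial X|\le4\ell c$. For $Y=S\cap R_i$, inequality \eqref{eq:attach} gives $\sigma d|Y|/\Lambda'\le c+|\partial X|\le5\ell c$. So $c\ge\sigma d|S|/(9\ell\Lambda')$, and $P_i$ has inner conductance $\Omega_d(\rho/\Lambda)$.

Taking $Y=R_0$ in \eqref{eq:attach} gives $|R_0|\le\Lambda'|\partial B_0|/(\sigma d)\le2\Lambda'|B_0|$. Discard $P_0$. If $h>k$, discard also the $h-k$ smallest of $P_1,\dots,P_h$, which contain at most $2\eps^2n$ vertices. In total, $O_d(\eps^2\log(1/\eps))n$ vertices are uncovered. \qed

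\subsection{Editing the graph: Proofs of Lemmas \ref{lem:repair} and \ref{lem:connected}}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Assume $B\neq\emptyset$ and delete all edges at $B$. If $|P_1|<4d|B|$, delete all edges at $P_1$ too, and put a standard expander on $P_1\cup B$. This takes at most $(d+\frac32)(4d+1)|B|\le7d^2|B|$ edits.

Otherwise the connected graph $G[P_1]$ has a matching with $|B|$ edges. Subdivide each of them by its own vertex of $B$. Consider a cut of the new cluster $P_1\cup B$ with $c$ edges, and let $S$ be a side with $|S\cap P_1|\le|P_1|/2$. Then $c\ge\theta d|S\cap P_1|$. At most $|S\cap P_1|$ vertices of $S\cap B$ have a neighbor in $S$, and each of the others lies on its own cut edge. So $|S|\le2|S\cap P_1|+c\le3c/(\theta d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connected}]
Every component has a vertex of degree below $d$, or an edge on a cycle. So two components can be merged with at most three edits, and $3\eps n/10$ edits leave at most $k$ components.

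Let $r=\lceil10/\eps\rceil$. A component with fewer than $r$ vertices already has conductance at least $1/(dr)$. In each other component, root a spanning tree at a leaf. Repeatedly cut off a minimal rooted subtree with at least $r$ vertices, and merge any final remainder into an adjacent piece. This partitions the component into subtrees with between $r$ and $dr$ vertices.

In each piece choose three vertices of degree at most $2$ in its subtree. If such a vertex has degree $d$ in the graph, delete one of its edges outside the subtrees. Then join the pieces of the component according to a standard expander, using each chosen vertex at most once. Over all components this takes at most $5n/r\le\eps n/2$ edits.

Consider a cut $(S,\bar S)$ of a component, with $c$ edges. Suppose $p$ pieces lie in $S$, $q$ lie in $\bar S$, and $a$ are split. Then $a\le c$ and $h_0\min\{p,q\}\le c+3a$. Hence $\min\{|S|,|\bar S|\}\le dr(\min\{p,q\}+a)=O(drc)$, and the conductance is $\Omega(\eps/d^2)$.
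\end{proof}

\section{The gap must grow with $k$: Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The notation of this section is independent of Sections~\ref{sec:alg}--\ref{sec:proofs}. Choose in order a large even constant $D$, a large constant $C_0$, and a large $k_0$. Set
\[
d=d_0=2D,\quad \eps=1/m,\quad\phi^*=C_0m^{-1/4},\quad\delta=\phi^*/10,\quad\Gamma=\mathbb F_2^m\times\mathbb F_2^m,\quad N=n/4^m .
\]
Asymptotics are for $N\to\infty$. We use McDiarmid's inequality: if changing one of $q$ independent variables changes a function by at most $a$, then each tail at distance $t$ from the mean has probability at most $\exp(-2t^2/(qa^2))$.

\subsection{The two distributions}

Take independent uniform permutations $\pi_1,\dots,\pi_D$ of $[N]$. The \emph{base} multigraph has an edge $(v,i)$ joining $v$ to $\pi_i(v)$. For every $v$ and $i\le D/2$, a fair coin declares one of $(v,2i-1)$ and $(v,2i)$ \emph{internal} and the other \emph{external}. Each edge $e$ independently receives a shift $Z(e)=(z_e,x_e)\in\Gamma$.
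\begin{itemize}
\item If $e$ is external, the bits of $z_e$ are independently $1$ with probability $\delta$, and $x_e$ is uniform.
\item If $e$ is internal, then $z_e=0$. In the YES distribution $x_e$ is uniform, and in the NO distribution $x_e=0$.
\end{itemize}
The graph $G$ has vertex set $[N]\times\Gamma$. For each base edge $e=uv$ and each $g\in\Gamma$, it joins $(u,g)$ to $(v,g+Z(e))$. Loops are dropped and parallel edges are merged. The algorithm sees $(v,g)$ under the name $(v,g+X(v))$, where the $X(v)\in\Gamma$ are independent and uniform, and neighbor lists are sorted by name.

Theorem~\ref{thm:lower} follows from the next three lemmas.

\begin{lemma}\label{lem:yes}
For an absolute $\phi_0>0$, a YES graph is $(k,\phi_0,1)$-clusterable with probability $1-o(1)$.
\end{lemma}

\begin{lemma}\label{lem:no}
A NO graph is $\eps$-far from $(k,\phi^*,1)$-clusterable with probability at least $0.99-o(1)$.
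\end{lemma}

\begin{lemma}\label{lem:hide}
For an absolute $c_0>0$, an algorithm making $N^{1/2+c_0}/(2D)$ queries distinguishes the two distributions with advantage $o(1)$.
\end{lemma}

\subsection{YES graphs are clusterable: Proof of Lemma \ref{lem:yes}}

By Friedman's theorem \cite{Fri08}, with probability $1-o(1)$ the second adjacency eigenvalue of the base is at most $2\sqrt{2D-1}+1\le D/4$. Let $H$ consist of the internal edges. We claim that, with probability $1-o(1)$, at least $D|S|/8$ edges of $H$ leave every $S$ with $|S|\le N/2$.

If $|S|\le N/4$, the eigenvalue bound shows that $S$ spans at most $3D|S|/8$ base edges. There are $D|S|/2$ internal edges $(v,i)$ with $v\in S$, so the claim holds. If $|S|>N/4$, at least $DN/4$ base edges leave $S$. At least $DN/16$ of them are internal, except with probability $e^{-DN/64}$. A union bound over $S$ proves the claim.

A nontrivial character of $\mathbb F_2^m$ turns the labels $x_e$ into independent uniform signs on $H$, which define a $2$-lift of $H$. Except with probability $2^{m+N}e^{-DN/16}$, for every such character, every assignment of signs to the vertices violates at least $DN/8$ edges of $H$. Here an edge is violated if its sign differs from the product of the signs of its ends.

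Let $S$ be a set of at most $N$ vertices of such a $2$-lift. Let $A_i$ be the set of base vertices with exactly $i$ copies in $S$, so that $|A_2|\le N/2$. Every edge of $H$ leaving $A_1$ or $A_2$ lifts to at least one cut edge. If $|A_1|\le\frac{31}{32}N$, the cut therefore has at least $\frac D8\max\{|A_2|,|A_1|/31\}$ edges. Otherwise, at least $DN/16$ edges inside $A_1$ are violated by the assignment that $S$ defines, and these also lift to cut edges. So all the $2$-lifts have conductance $\Omega(1)$.

The Laplacian of the lift of $H$ by $\mathbb F_2^m$ is the direct sum of the Laplacian of $H$ and one signed Laplacian for each nontrivial character. By Cheeger's inequality for the $2$-lifts, its second eigenvalue is $\Omega(1)$, and hence so is its conductance. Each of the $2^m\le k$ sets $[N]\times\{z\}\times\mathbb F_2^m$ is spanned by a copy of this lift. Merging parallel edges loses a factor of at most $2D$. \qed

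\subsection{NO graphs are far from clusterable: Proof of Lemma \ref{lem:no}}

Let $j=\lceil1/\delta\rceil$ and $T=\lceil(\phi^*)^{-4}\rceil\le2m/C_0^4$, and write $|z|$ for Hamming weight. Call $v\in[N]$ \emph{typical} if its base ball of radius $T$ is a tree, and every path from $v$ with at most $T$ edges, at least $j$ of them external, has $|\sum_ez_e|\ge m/4$.

On a fixed such path, each bit of the sum is $1$ with probability at least $(1-e^{-2})/2>0.43$. So the path fails with probability at most $e^{-m/16}$. A vertex is thus atypical with probability at most $o(1)+(2D)^{T+1}e^{-m/16}\le10^{-3}$. With probability at least $0.99-o(1)$, at least $0.9N$ vertices are typical and $\sum_e|z_e|\le\delta mDN$, which is twice its mean. Assume both.

Suppose that $G'$ differs from $G$ in at most $\eps dn$ edges and has a partition into at most $k$ sets of inner conductance at least $\phi^*$. Pick a uniform vertex $u_0$. Let $u_0,\dots,u_T$ be the lazy walk in $G'[P]$, where $P$ is the part containing $u_0$. This walk is stationary. Write $z(u)$ for the first half of the $\Gamma$-coordinate of $u$, before renaming. We bound $\Delta=\mathbb E\,|z(u_0)+z(u_T)|$ in two ways.

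\emph{Upper bound.} Fix a part $P$ and a bit position. Let $S\subseteq P$ be the set of vertices on which this bit of $z$ takes its minority value. Given $P$, the bit differs at $u_0$ and $u_T$ with probability at most $2|S|/|P|\le2e_{G'}(S,P\setminus S)/(\phi^*d|P|)$. Summing over parts and positions gives
\[
\Delta\le\frac2{\phi^*dn}\sum_{uu'\in E(G')}|z(u)+z(u')|\le\frac{(\delta+2\eps)m}{\phi^*}\le0.11m .
\]

\emph{Lower bound.} Each of the following events fails with probability at most $0.1$, where the last is considered given the third.
\begin{enumerate}
\item The vertex $u_0$ lies over a typical vertex.
\item The walk uses only edges of $G$.
\item $|P|\ge n/(10k)$.
\item The vertices $u_a$ and $u_b$ have different $\Gamma$-coordinates whenever $b-a\ge T/j-1$.
\end{enumerate}
The first and third bounds are immediate, and the second event fails with probability at most $T\eps$. For the fourth, each set $[N]\times\{g\}$ contains at most a $20\cdot2^{-m}$ fraction of $P$. The walk has spectral gap at least $(\phi^*)^2/4$. So the failure probability is at most
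\[
(T+1)^2\big(20\cdot2^{-m}+e^{-(\phi^*)^2(T/j-1)/4}\big).
\]
This is small for large $k$, because $(\phi^*)^2T/j=\Omega(1/\phi^*)$.

Suppose all four events hold. The walk then projects to a walk in a tree. Its $\Gamma$-coordinate is constant on each component formed by the internal edges of that tree. Assume that the tree path from the start to the end has fewer than $j$ external edges. It then passes through at most $j$ such components. Immediately after its last visit to one of them, the walk is in the next. So the times $0,\dots,T$ split into at most $j$ intervals, each beginning and ending in the same component. This contradicts the fourth event.

The path therefore has at least $j$ external edges, and $|z(u_0)+z(u_T)|\ge m/4$. Hence $\Delta\ge0.6\cdot m/4=0.15m$, contradicting the upper bound. \qed

\subsection{The distributions are indistinguishable: Proof of Lemma \ref{lem:hide}}

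Write $c=c_0$, which will be small in terms of $D$. An \emph{edge query} specifies $v$, $i$ and a direction. It reveals the endpoint $u=\pi_i^{\pm1}(v)$ of the corresponding edge $e$, and the label $Z(e)+X(u)+X(v)$. A query to $G$ can be simulated by $2D$ edge queries. So consider a deterministic algorithm that makes $q=\lfloor N^{1/2+c}\rfloor$ edge queries and never repeats an edge.

Condition on the permutations, the coins, and the first halves of all $Z(e)$ and $X(v)$. Take any edge set whose internal edges contain no cycle. In both distributions, the second halves of its labels are independent and uniform. The two executions can thus be coupled until a cycle of internal edges is explored. It suffices to show that this has probability $o(1)$ in the YES distribution.

Call an explored edge \emph{closing} if its ends were already connected by explored edges, loops included. The other explored edges form a forest. Given the permutations, the coins, $Z$ and the past, the label of a new forest edge is uniform, since $X$ can be shifted by a constant on one of the two components that it joins. We may therefore read these labels from an independent random tape.

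Given the coins, $Z$ and the past, the endpoint returned by a query is uniform among at least $N-q$ vertices. So the expected number of closing edges is $O(N^{2c})$. With probability $1-o(1)$ there are at most $Q=\lceil N^{3c}\rceil$ of them.

Fix the permutations and the tape. The current forest is determined by the time and by the labels of the closing edges. As long as there are at most $Q$ closing edges, it thus belongs to a family of at most $(q+1)|\Gamma|^Q$ forests, and this family does not depend on the coins.

Let $r=\lceil6c\log N\rceil$, and fix a forest in the family and a vertex $v$. Count the vertices $u$ in the tree of $v$, at distance at least $r$ from $v$, such that the first $r$ edges from $u$ towards $v$ are internal. This count has mean at most $q2^{-r}$. It depends on at most $q$ coins, and each coin changes it by at most $4(2D)^r$. So it exceeds $2q2^{-r}$ with probability at most
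\[
\exp\big(-q(4D)^{-2r}/8\big)\le\exp\big(-N^{1/2-O_D(c)}\big).
\]
For small $c$ we can take a union bound over all forests in the family and all $v$. With probability $1-o(1)$, at all times, every component formed by internal forest edges has at most $2q2^{-r}+(2D)^r=O(N^{1/2-5c})$ vertices. Adding the closing edges merges at most $Q+1$ of these components at a time. So every component formed by explored internal edges has $O(N^{1/2-2c})$ vertices.

Whether this size bound currently holds is determined by the coins and the past. While it holds, the next query closes an internal cycle with probability $O(N^{-1/2-2c})$, because its answer must lie in the internal component of the queried vertex. Summing over the $q$ queries gives $O(N^{-c})=o(1)$. \qed

\section{Conclusion}\label{sec:concl}

Well separated clusters can be tested with the gap and the exponent known for a single expander, for every $\eps$ and every $k$. Without separation this is impossible, and logarithmic losses suffice.

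Two questions remain open. The first is the exact loss in Theorem~\ref{thm:general}. We do not know the right power of $\log k$, or whether a loss polylogarithmic in $k$ alone suffices for arbitrarily small $\eps$. The second is the quadratic dependence on $\phi$. Our optimality statements are for constant $\phi$, and we do not know whether $\phi^2$ can be improved at the same query complexity, even for $k=1$.

\begin{thebibliography}{CKLRSV07}

\bibitem[CKKMP18]{CKKMP18} A.~Chiplunkar, M.~Kapralov, S.~Khanna, A.~Mousavifar, and Y.~Peres. Testing graph clusterability: Algorithms and lower bounds. \emph{FOCS}, 2018. arXiv:1808.04807.

\bibitem[CKLRSV07]{CKLRSV07} J.~Chen, R.~Kleinberg, L.~Lov\'asz, R.~Rajaraman, R.~Sundaram, and A.~Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. \emph{J. ACM}, 54(4), 2007.

\bibitem[CPS15]{CPS15} A.~Czumaj, P.~Peng, and C.~Sohler. Testing cluster structure of graphs. \emph{STOC}, 2015. arXiv:1504.03294.

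\bibitem[CRT05]{CRT05} B.~Chazelle, R.~Rubinfeld, and L.~Trevisan. Approximating the minimum spanning tree weight in sublinear time. \emph{SIAM J. Comput.}, 34(6), 2005.

\bibitem[DG25]{DG25} I.~Dinur and O.~Goldreich. Expansion without connectivity: A property testing perspective. ECCC TR25-129, 2025.

\bibitem[Fri08]{Fri08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195, 2008.

\bibitem[GR00]{GR00} O.~Goldreich and D.~Ron. On testing expansion in bounded-degree graphs. ECCC TR00-020, 2000.

\bibitem[GR02]{GR02} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. \emph{Algorithmica}, 32, 2002.

\bibitem[KKW26]{KKW26} M.~Kapralov, E.~Kochetkova, and W.~Wrzos-Kaminska. Spectral clustering in birthday paradox time. arXiv:2601.05883, 2026.

\bibitem[KRS15]{KRS15} M.~Krivelevich, D.~Reichman, and W.~Samotij. Smoothed analysis on connected graphs. \emph{SIAM J. Discrete Math.}, 29, 2015. arXiv:1307.4884.

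\bibitem[KS11]{KS11} S.~Kale and C.~Seshadhri. An expansion tester for bounded degree graphs. \emph{SIAM J. Comput.}, 40(3), 2011.

\bibitem[LOT12]{LOT12} J.~R. Lee, S.~Oveis Gharan, and L.~Trevisan. Multi-way spectral partitioning and higher-order Cheeger inequalities. \emph{STOC}, 2012.

\bibitem[Mel26]{Mel26} N.~Melissaris. Testing expansion without connectivity via return probabilities. arXiv:2611.32677, 2026.

\bibitem[NS10]{NS10} A.~Nachmias and A.~Shapira. Testing the expansion of a graph. \emph{Inform. and Comput.}, 208(4), 2010.

\bibitem[OT14]{OT14} S.~Oveis Gharan and L.~Trevisan. Partitioning into expanders. \emph{SODA}, 2014. arXiv:1309.3223.

\bibitem[PS26]{PS26} P.~Peng and R.~Shen. Testing for a large induced expander: Sublinear algorithms and query lower bounds. arXiv:2611.04766, 2026.

\bibitem[ST18]{ST18} S.~Silwal and J.~Tidor. Spectral methods for testing cluster structure of graphs. arXiv:1812.11564.

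\bibitem[SW19]{SW19} T.~Saranurak and D.~Wang. Expander decomposition and pruning: Faster, stronger, and simpler. \emph{SODA}, 2019.

\end{thebibliography}

\end{document}
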